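\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bdeg}{bdeg}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fd}{\mathbb{F}_2}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\inv}{\mathscr{O}(\mu_2)}
\newcommand{\invh}{\widetilde{\mathscr{O}}(\mu_2)}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
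\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\begin{abstract}
We give a short proof of Haution's structure theorem for the algebraic cobordism ring of involutions, with integral coefficients and over any field of characteristic not two. The algebraic five halves theorem and its generalisations are obtained along the way. The only equivariant tool is the Lefschetz formula, whose proof is included. No equivariant cobordism theory, formal group law or $J$-homomorphism is needed.
\end{abstract}

\title{On Lefschetz numbers and the cobordism ring of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

An involution of a closed manifold which does not bound must have a large fixed set. This principle goes back to Conner and Floyd \cite{CF}, and its sharp form is due to Boardman \cite{Bo1,Bo2}: if the manifold has dimension $n$, the fixed set has dimension at least $2n/5$. The algebraic counterpart, for smooth projective varieties over a field of characteristic not two, was found by Haution.

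\begin{theorem*}[{\cite[(8.1.6)]{Hau}}]
Let $X$ be a smooth projective variety of pure dimension $n$ having an odd Chern number. Then the fixed locus of any involution of $X$ has dimension at least $2n/5$.
\end{theorem*}

Haution deduces this from a much more precise result, on the ring $\inv$ of involutions modulo equivariant $K$-theory characteristic numbers. Denote by $\invh$ its quotient by the involutions without fixed points. Certain involutions of projective spaces and Milnor hypersurfaces provide an element $x_n\in\invh$ in each dimension $n\geq 1$. Assign to $x_n$ the \emph{base degree} $\lfloor n/2\rfloor$.

\begin{theorem*}[{\cite[(7.4.5), (7.4.6), (7.5.1)]{Hau}}]
The elements $x_n$ are algebraically independent, and
\[
\Zz[x_1,x_2,\ldots]\subset\invh\subset\Zz[t,x_1,x_2,\ldots]/(tx_1-2).
\]
The class of an involution of pure dimension $n$ with a $d$-dimensional fixed locus is a polynomial of degree at most $\max\{0,3d-n\}$ in $t$, whose coefficients have base degree at most $d$. In particular it belongs to $\Zz[x_1,x_2,\ldots]$ when $n\geq 3d$.
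\end{theorem*}

Our purpose is to give a simpler proof of these two theorems. The complete form of the second is \rref{th:main}, and the first is \rref{cor:five}.\\

The original proof follows Boardman. It constructs a $J$-homomorphism, from the cobordism ring $\M$ of vector bundles to Laurent series over the Lazard ring $\Laz$ modulo formal multiplication by two. It then compares this morphism with equivariant classes defined by the Borel construction, using deformation to the normal bundle and a formula of Vishik for double covers.

We show that all this can be replaced by one fact: \emph{the Chern numbers of the normal bundle to the fixed locus determine the class of the ambient variety in $\Laz/2$}. This fact has a very short proof, given in \S\ref{sect:lefschetz}. The normal bundle determines the trace of the involution on each characteristic representation, by the Lefschetz formula. The trace has the same parity as the dimension, and the Hattori--Stong theorem concludes.

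The five halves theorem then follows by comparing two dimensions, without computing a single characteristic number of a fixed locus (see \rref{th:ambient}). The structure theorem requires in addition a $2\times2$ determinant, computed in \S\ref{sect:generators}, and is obtained in \S\ref{sect:structure} by clearing denominators. At little extra cost we recover in \rref{th:image} the fundamental exact sequence of \cite{Hau}. Besides standard facts on $K_0$ and Riemann--Roch, we use only the two classical nonequivariant results recalled in \rref{th:classical}, on which \cite{Hau} relies as well.\\

Let us indicate what is borrowed. The elements $x_n$ and the statement \rref{prop:span} come from \cite[\S5]{Hau}, where they are modelled on Boardman's work; we only shorten the computation. The relation $tx_1=2$ is also exploited there, inside a ring of power series, and the fact italicised above is among the results of that paper. Applying the $K$-theoretic fixed point formula to unitary bordism is an old idea in topology, see tom Dieck \cite{tD}. Our proof of that formula is the argument of Atiyah--Segal \cite{AS}.

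Two later proofs of the algebraic five halves theorem are due to Haution, and both apply to diagonalisable $p$-groups. The one in \cite{Hau-p} uses the equivariant Chow ring and specially designed characteristic classes, in the spirit of Kosniowski--Stong \cite{KS}; it sees only the Chern numbers modulo $p$. The one in \cite{Hau-diag} yields the stronger bound \rref{th:ambient}, by means of the concentration theorem for algebraic cobordism and an analysis of the equivariant cobordism ring of the point. It involves a count of ranks, of which the count in \rref{th:ambient} is an elementary version. Neither paper reproves the structure theorem.

\section{Chern numbers}
\label{sect:chern}

We fix a field $k$ of characteristic not two. A \emph{variety} is a smooth projective $k$-scheme, not necessarily connected. Gradings are by dimension.

\subsection{The Lazard ring}

\begin{para}
\label{p:partitions}
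For a partition $\alpha=(\alpha_1,\ldots,\alpha_m)$, we set $|\alpha|=\sum_i\alpha_i$ and $\|\alpha\|=\sum_i\lfloor\alpha_i/2\rfloor$. Given ring elements $z_i$, we write $z_\alpha=z_{\alpha_1}\cdots z_{\alpha_m}$. Polynomials in the variables $Z_1,Z_2,\ldots$ are graded by $\deg Z_i=i$, and $\bdeg P$ is the largest value of $\|\alpha\|$ such that $Z_\alpha$ appears in $P$.

For $d\in\Nn$, let $\Pi(d)$ be the set of partitions $\alpha$ with $\|\alpha\|\leq d$ and no part equal to $1$. For $j\geq2$ we have $j\leq3\lfloor j/2\rfloor$, with equality only if $j=3$. Thus every $\alpha\in\Pi(d)$ satisfies $|\alpha|\leq3d$, with equality only if $\alpha=(3,\ldots,3)$.
\end{para}

\begin{para}
Let $\Laz=\bigoplus_n\Laz_n$ be the ring of formal differences of varieties, modulo equality of all Chern numbers. The class of $S$ is written $[S]$. For $d\geq1$, let $s_d$ be the additive characteristic class whose value on a line bundle $L$ is $c_1(L)^d$. The number $s_d(S)=\deg s_d(T_S)$ vanishes on products of two varieties of positive dimensions. We set
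\[
\omega_d=\gcd_{1\leq i\leq(d+1)/2}\binom{d+1}{i}.
\]
This integer is $p$ if $d+1$ is a power of a prime $p$, and $1$ otherwise.

Write $\Omega_S^\alpha=\Omega_S^{\alpha_1}\otimes\cdots\otimes\Omega_S^{\alpha_m}$. By the Riemann--Roch theorem \cite[Corollary~15.2.1]{Ful}, the Euler characteristics $\chi(S,\Omega^\alpha_S)$ define group morphisms $\chi_\alpha\colon\Laz_n\to\Zz$.
\end{para}

\begin{theorem}
\label{th:classical}
\begin{enumerate}[(i)]
\item The ring $\Laz$ is polynomial over $\Zz$ in elements $\ell_d\in\Laz_d$, for $d\geq1$, such that $s_d(\ell_d)=\omega_d$.
\item (Hattori--Stong.) Let $y\in\Laz_n$ and let $p$ be a prime. If $p$ divides $\chi_\alpha(y)$ for every $\alpha$, then $y\in p\Laz$.
\end{enumerate}
\end{theorem}

Over an arbitrary field, (i) is \cite[Theorem~8.2]{Mer} combined with \cite[II, \S7]{Ada}, and (ii) is \cite[Proposition~7.16~(1)]{Mer}. The latter is phrased using the $K$-theoretic Conner--Floyd classes of $-T_S$. These span the same group as the bundles $\Omega^\alpha_S$, namely the integral symmetric polynomials in the $K$-theoretic roots of $\Omega_S$.

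\subsection{Vector bundles}

\begin{para}
\label{p:M}
Let $E$ be a vector bundle of rank $r$ over a variety $S$ of pure dimension $d$. Its \emph{Chern numbers} are the degrees of the monomials of codimension $d$ in the Chern classes of $T_S$ and $E$. Formal differences of such bundles, modulo equality of Chern numbers, form a group $\M_{d,r}$. It is free, and its rank is at most the number of those monomials. This is the number of pairs of partitions $(\alpha,\beta)$ such that $|\alpha|+|\beta|=d$ and $\beta$ has at most $r$ parts.

The external direct sum makes $\M=\bigoplus_{d,r}\M_{d,r}$ a ring, whose part of rank zero is $\Laz$. We grade $\M$ by the total dimension $d+r$, and call $d$ the \emph{base dimension}. We set
\[
\pi_i=[\Oc(1)\to\Pp^i]\in\M_{i,1}\quad\text{for $i\in\Nn$},\qquad v=\pi_0.
\]
\end{para}

\begin{para}
\label{p:RR}
Suppose that the Chern character of a class $W\in K_0(S)\otimes\mathbb{Q}$ is a polynomial in the Chern classes of $T_S$ and $E$, depending only on $d,r$. Then by Riemann--Roch $\chi(S,W)$ is an additive function of $[E\to S]\in\M_{d,r}$.
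\end{para}

The next statement is known (see \cite[\S1.4]{Hau}, and \cite{LP} in characteristic zero). We prove it by the counting method of Stong \cite{Sto}.

\begin{proposition}
\label{prop:M}
The $\Laz$-algebra $\M$ is polynomial in the variables $\pi_i$, for $i\in\Nn$.
\end{proposition}
\begin{proof}
By \rref{p:M}, the rank of $\M_{d,r}$ is at most the number of monomials in the $\ell_i$ and $\pi_i$ which lie in $\M_{d,r}$. It thus suffices to show that these monomials are linearly independent in $\M_{d,r}/p$, for every prime $p$. So assume that $\sum_\gamma y_\gamma\pi_\gamma\in p\M_{d,r}$, where $\gamma$ runs over the sequences $\gamma_1\geq\cdots\geq\gamma_r\geq0$ and $y_\gamma\in\Laz_{d-|\gamma|}$. Suppose that some $y_\beta$ is not in $p\Laz$, and choose such $\beta$ with $|\beta|$ maximal.

Let $m_\beta(E)\in K_0(S)$ be the monomial symmetric polynomial of type $\beta$ in the elements $1-L_j^\vee$, where $L_1,\ldots,L_r$ are the roots of $E$. For each partition $\alpha$, we obtain from \rref{p:RR} a morphism
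\[
\phi_\alpha\colon\M_{d,r}\to\Zz\quad;\quad[E\to S]\mapsto\chi\Big(S,\;m_\beta(E)\prod_i\lambda^{\alpha_i}(\Omega_S-|\beta|)\Big).
\]
The class $[Y]\pi_\gamma$ is represented over $Y\times\Pp^{\gamma_1}\times\cdots\times\Pp^{\gamma_r}$, and there $1-L_j^\vee$ is the class of a hyperplane in $\Pp^{\gamma_j}$. When $|\gamma|\leq|\beta|$, the class $m_\beta(E)$ therefore vanishes unless $\gamma=\beta$. In that case it is the class of $Y\times\{\text{point}\}$, on which $\Omega_S-|\beta|$ restricts to $\Omega_Y$. Applying $\phi_\alpha$ to our relation, we find that $p$ divides $\chi_\alpha(y_\beta)$ for every $\alpha$. This contradicts (\ref{th:classical}.ii).
\end{proof}

\section{Lefschetz numbers}
\label{sect:lefschetz}

\subsection{The cobordism ring of involutions}

\begin{para}
We write $G=\mu_2\simeq\Zz/2$. An \emph{involution} is a variety with a $G$-action, and a \emph{virtual involution} is a formal difference of involutions. Conditions on the dimension of a virtual involution, or of its fixed locus, are imposed on both terms.

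We have $\Rep(G)=\Zz\oplus\Zz\sigma$, where $\sigma$ is the sign representation. An element $a+b\sigma$ is determined by its dimension $a+b$ and its trace $a-b$, and \emph{these two integers have the same parity}.
\end{para}

\begin{definition}
To an involution $X$ of pure dimension $n$ are attached the equivariant Euler characteristics $\chi_G(X,\Omega_X^\alpha)\in\Rep(G)$. Their dimensions are the integers $\chi_\alpha(X)$, and their traces $\tau_\alpha(X)$ are the \emph{Lefschetz numbers} of $X$. The degree $n$ component of $\inv$ is the group of virtual involutions of pure dimension $n$, modulo equality of all $\chi_\alpha$ and $\tau_\alpha$. By the K\"unneth formula, $\inv$ is a graded ring. We let $\invh$ be its quotient by the subgroup generated by the involutions without fixed points, which is an ideal. The class of $X$ in $\invh$ is written $[X]_G$.
\end{definition}

\begin{remark}
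This is the ring $\inv$ of \cite{Hau}. Indeed, the definition given there records the equivariant Euler characteristics of the Conner--Floyd classes of $-T_X$, in the groups $K_0((\mathbb{A}^m-0)/G)=\Rep(G)/(1-\sigma)^m$ for all $m$. We have seen that those classes may be replaced by the $\Omega^\alpha_X$. Since $(1-\sigma)^m=2^{m-1}(1-\sigma)$ for $m\geq1$, passing to these quotients loses no information.
\end{remark}

\subsection{The fixed locus}

\begin{para}
The fixed locus $F=X^G$ of an involution $X$ is smooth, and $G$ acts through $\sigma$ on its normal bundle $N$. Setting $\nu(X)=[N\to F]$ defines a morphism of graded rings from virtual involutions to $\M$. Elements of rank zero in $K_0(F)$ are nilpotent, so that $\Lambda N^\vee=\sum_j\Lambda^jN^\vee$, whose rank on each component is a power of two, is invertible in $K_0(F)[1/2]$. We have $K_0^G(F)=K_0(F)\otimes\Rep(G)$, and we denote again by $\tr\colon K_0^G(F)\to K_0(F)$ the ring morphism given by $\sigma\mapsto-1$.
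\end{para}

\begin{lemma}[Lefschetz formula, see \cite{AS,Don}]
\label{lemm:lefschetz}
For any $G$-equivariant vector bundle $V$ over $X$, we have
\[
\tr\chi_G(X,V)=\chi\big(F,\;\tr(V|_F)\cdot(\Lambda N^\vee)^{-1}\big).
\]
\end{lemma}
\begin{proof}
The group $G$ acts freely on $U=X\smallsetminus F$. In $K_0^G(U)=K_0(U/G)$ the element $1-\sigma$ has rank zero, hence is nilpotent. By the localisation sequence \cite{Tho}, there are $m\in\Nn$ and $w\in K_0^G(F)$ such that $(1-\sigma)^mV=i_*w$, where $i\colon F\to X$ is the immersion. Taking Euler characteristics and traces gives $2^m\tr\chi_G(X,V)=\chi(F,\tr w)$. On the other hand, the self-intersection formula reads $i^*i_*w=w\sum_j(-\sigma)^j\Lambda^jN^\vee$, and gives $2^m\tr(V|_F)=(\tr w)\cdot\Lambda N^\vee$. It remains to eliminate $\tr w$.
\end{proof}

\begin{proposition}
\label{prop:parity}
\begin{enumerate}[(i)]
\item If a virtual involution $X$ satisfies $\nu(X)=0$, then $[X]_G=0$.
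\item The ring $\invh$ is torsion-free, and $[X]_G\mapsto[X]$ defines a ring morphism $\epsilon\colon\invh\to\Laz/2$.
\item The kernel of $\inv\to\invh$ consists of the classes of $G\times Y$, for $[Y]\in\Laz$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to consider virtual involutions $X$ of pure dimension. Since $\Omega_X|_F=\Omega_F\oplus(N^\vee\otimes\sigma)$, it follows from \rref{lemm:lefschetz} and \rref{p:RR} that each $\tau_\alpha(X)$ is an additive function of $\nu(X)$. In particular the Lefschetz numbers vanish when $\nu(X)=0$. They vanish on involutions without fixed points, hence also when $[X]_G=0$.

Conversely, assume that all $\tau_\alpha(X)$ vanish. Then all $\chi_\alpha(X)$ are even, so that $[X]=2[Y]$ for some $[Y]\in\Laz$ by (\ref{th:classical}.ii). Now $X$ and $G\times Y$ have the same numbers $\chi_\alpha$ and $\tau_\alpha$, hence the same class in $\inv$, and so $[X]_G=0$.

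Thus $[X]_G=0$ if and only if the integers $\tau_\alpha(X)$ all vanish, and in this case $[X]\in2\Laz$ and $X$ is equivalent to some $G\times Y$. The three statements follow.
\end{proof}

\section{Generators}
\label{sect:generators}

\subsection{A family of involutions}

\begin{para}
Let $\Pp(a,b)$ be the projective space with coordinates $y_0,\ldots,y_a,y'_0,\ldots,y'_b$, where $G$ acts by changing the signs of $y_0,\ldots,y_a$. Its fixed locus is $\Pp^a\sqcup\Pp^b$.

For $1\leq i\leq j$, let $H(i,j)\subset\Pp(i,i-1)\times\Pp(j,j-1)$ be the smooth invariant hypersurface defined by
\[
y_0z_0+\cdots+y_iz_i+y'_0z'_0+\cdots+y'_{i-1}z'_{i-1}=0,
\]
where $z,z'$ are the coordinates on the second factor. Denote by $H_{a,b}\subset\Pp^a\times\Pp^b$ the Milnor hypersurface $\sum_{m\leq\min(a,b)}y_mz_m=0$. The variety underlying $H(i,j)$ is $H_{2i,2j}$, and
\begin{equation}
\label{eq:fixed}
H(i,j)^G=H_{i,j}\sqcup(\Pp^i\times\Pp^{j-1})\sqcup(\Pp^{i-1}\times\Pp^j)\sqcup H_{i-1,j-1}.
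\end{equation}
\end{para}

\begin{para}
Let $\xi,\eta$ be the hyperplane classes of the two factors. For every $e\geq1$,
\begin{equation}
\label{eq:tangent}
s_e(T_{H_{a,b}})=(a+1)\xi^e+(b+1)\eta^e-(\xi+\eta)^e.
\end{equation}
Assume that $a,b\geq1$, and let $m=a+b-1$. On $H_{a,b}$, the class $(\xi+\eta)^m$ has degree $\binom{m+1}{a}$. The class $\xi^m$ has degree $1$ if $(a,b)=(m,1)$ and $0$ otherwise, and symmetrically for $\eta^m$. Denoting by $\delta(a,b)$ the number of entries of $(a,b)$ equal to $1$, we obtain
\begin{equation}
\label{eq:milnor}
s_m(H_{a,b})=(m+1)\,\delta(a,b)-\binom{m+1}{a}.
\end{equation}
\end{para}

\begin{definition}[{\cite[\S5.1]{Hau}}]
Set $\X_1=\Pp(0,0)$. For $d\geq1$, choose integers $e_i$ for $1\leq i\leq(d+1)/2$ such that $\sum_ie_i\binom{d+1}{i}=\omega_d$, and set
\[
\X_{2d}=\Pp(d,d-1),\qquad\X_{2d+1}=\sum_ie_i\,H(i,d+1-i).
\]
The virtual involution $\X_n$ has pure dimension $n$, and its fixed locus has dimension at most $\lfloor n/2\rfloor$. Note that $\nu(\X_1)=2v$. We write $x_n=[\X_n]_G\in\invh$.
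\end{definition}

\begin{lemma}
\label{lemm:mod2}
The $\Fd$-algebra $\Laz/2$ is polynomial in the classes $[\X_n]$, for $n\geq1$.
\end{lemma}
\begin{proof}
By (\ref{th:classical}.i), we must see that the integer $s_n(\X_n)/\omega_n$ is odd. When $n$ is even or $n=1$, this follows from $s_n(\Pp^n)=n+1$. Let $n=2d+1\geq3$. Comparing the even powers of $z$ in the two sides of $(1+z)^{2d+2}=((1+z^2)+2z)^{d+1}$ shows that $\binom{2d+2}{2i}\equiv\binom{d+1}{i}$ modulo $4$. Thus $s_n(\X_n)\equiv-\omega_d$ modulo $4$, by \eqref{eq:milnor}. This suffices, because either $\omega_d$ is odd, or $\omega_d=\omega_n=2$.
\end{proof}

\begin{lemma}
\label{lemm:saturated}
Let $P\in\Zz[Z_1,\ldots]$ and $e\in\Nn$. If $P(x_1,\ldots)\in2^e\invh$, then $P$ is divisible by $2^e$. In particular the elements $x_n$ are algebraically independent.
\end{lemma}
\begin{proof}
If $e>0$, applying $\epsilon$ and using \rref{lemm:mod2} shows that $P$ is divisible by $2$. As $\invh$ is torsion-free, we may divide by $2$ and conclude by induction on $e$.
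\end{proof}

\subsection{Their normal bundles}

\begin{para}
\label{p:theta}
For $d\geq1$, consider the group morphism
\[
\theta_d\colon\M\to\Zz^2\quad;\quad[E\to S]\mapsto\big(\deg s_d(T_S),\ \deg s_d(T_S\oplus E)\big).
\]
It is unaffected by multiplication by $v$. It vanishes in base dimensions other than $d$, and on products of two classes of positive base dimensions. We have $\theta_d(\ell_d)=(\omega_d,\omega_d)$ and $\theta_d(\pi_d)=(d+1,d+2)$, two vectors whose determinant is $\omega_d$.
\end{para}

\begin{lemma}
\label{lemm:det}
The determinant of $\theta_d(\nu(\X_{2d}))$ and $\theta_d(\nu(\X_{2d+1}))$ is $-\omega_d$.
\end{lemma}
\begin{proof}
For an involution $X$, the second coordinate of $\theta_d(\nu(X))$ is the degree of $s_d(T_X)$ on the fixed locus. Thus $\theta_d(\nu(\X_{2d}))=(d+1,2d+1)$.

Let now $i+j=d+1$, and write $\delta=\delta(i,j)$ and $B=\binom{d+1}{i}$. Only the first three terms of \eqref{eq:fixed} have dimension $d$. The number $s_d$ is $(d+1)\delta-B$ for $H_{i,j}$ by \eqref{eq:milnor}, and $(d+1)\delta$ for the union of the two products. Viewed as a divisor in $\Pp^i\times\Pp^j$, this union is linearly equivalent to $H_{i,j}$. So the degree of
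\[
s_d(T_{H(i,j)})=(2i+1)\xi^d+(2j+1)\eta^d-(\xi+\eta)^d
\]
on the fixed locus is twice its degree on $H_{i,j}$, and the latter is $(2d+1)\delta-B$. Altogether
\[
\theta_d(\nu(H(i,j)))=2\delta\cdot(d+1,2d+1)-B\cdot(1,2).
\]
Hence $\theta_d(\nu(\X_{2d+1}))$ is $-\omega_d\cdot(1,2)$ plus a multiple of $(d+1,2d+1)$. Finally, the determinant of $(d+1,2d+1)$ and $(1,2)$ is $1$.
\end{proof}

\begin{proposition}
\label{prop:span}
In $\M[v^{-1}]$, every class of base dimension at most $d$ is a $\Zz[v,v^{-1}]$-linear combination of the elements $\nu(\X_\alpha)$, for $\alpha\in\Pi(d)$.
\end{proposition}
\begin{proof}
Let $M_d$ be the module of such linear combinations, so that $M_dM_e\subset M_{d+e}$. By \rref{prop:M}, we must show that $M_d$ contains each monomial of base dimension at most $d$ in the $\ell_e,\pi_e$ with $e\geq1$. This is clear for $d=0$. When $d\geq1$, it holds by induction for all monomials except $\ell_d$ and $\pi_d$. For $n\in\{2d,2d+1\}$, write
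\[
\nu(\X_n)=a_nv^{n-d}\ell_d+b_nv^{n-d-1}\pi_d+\rho_n,
\]
where $a_n,b_n\in\Zz$ and $\rho_n$ is a $\Zz[v]$-linear combination of the other monomials. Then $\rho_n\in M_d$ and $\theta_d(\rho_n)=0$. Comparing \rref{p:theta} with \rref{lemm:det} gives $a_{2d}b_{2d+1}-a_{2d+1}b_{2d}=-1$. Solving the two equations shows that $\ell_d,\pi_d\in M_d$.
\end{proof}

\section{The structure of the ring of involutions}
\label{sect:structure}

We write $t=v^{-1}\in\M[v^{-1}]$.

\subsection{The main theorem}

\begin{theorem}
\label{th:main}
\begin{enumerate}[(i)]
\item The map $\nu$ induces an injective ring morphism $\invh\to\M$, which we treat as an inclusion.

\item The subring $R\subset\M[v^{-1}]$ generated by $t$ and the $x_n$ is isomorphic to $\Zz[t,Z_1,\ldots]/(tZ_1-2)$, via $Z_n\mapsto x_n$. We have $\Zz[x_1,\ldots]\subset\invh\subset R$.

\item Let $X$ be a virtual involution of pure dimension $n$, whose fixed locus has dimension at most $d\in\Nn$. There are unique polynomials $A_0\in\Zz[Z_1,\ldots]$ and $A_i\in\Zz[Z_2,\ldots]$ for $i\geq1$, almost all zero, such that
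\[
[X]_G=\sum_{i\in\Nn}A_i(x_1,\ldots)\,t^i.
\]
Each $A_i$ is homogeneous of degree $n+i$ and satisfies $\bdeg A_i\leq d$. Moreover $A_i=0$ for $i>\max\{0,3d-n\}$.

\item If in addition $n\geq3d$, then $[X]_G=A_0(x_1,\ldots)$, and $A_0=Z_1^{n-3d}(aZ_3^d+Z_1Q)$ with $a\in\Zz$ and $Q\in\Zz[Z_1,\ldots]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X$ be as in (iii). By \rref{prop:span} and homogeneity, there are integers $m_\alpha$ such that
\begin{equation}
\label{eq:expansion}
\nu(X)=\sum_{\alpha\in\Pi(d)}m_\alpha\,v^{n-|\alpha|}\,\nu(\X_\alpha).
\end{equation}
Let $r=\max\{0,3d-n\}$, so that $n+r-|\alpha|\geq0$ for $\alpha\in\Pi(d)$ by \rref{p:partitions}. Multiply \eqref{eq:expansion} by $2^{n+r}v^r$. Since $2v=\nu(\X_1)$, the result is an equality between the images under $\nu$ of two virtual involutions. By (\ref{prop:parity}.i), it yields in $\invh$
\begin{equation}
\label{eq:cleared}
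2^nx_1^r\,[X]_G=\sum_{\alpha\in\Pi(d)}2^{|\alpha|}m_\alpha\,x_1^{n+r-|\alpha|}x_\alpha.
\end{equation}

If $[X]_G=0$, then all $m_\alpha$ vanish by \eqref{eq:cleared} and the algebraic independence of the $x_j$, hence $\nu(X)=0$. Together with (\ref{prop:parity}.i), this proves (i).

In general, \eqref{eq:cleared} and \rref{lemm:saturated} show that $2^n$ divides each $2^{|\alpha|}m_\alpha$. We may therefore rewrite \eqref{eq:expansion} with integral coefficients as
\[
[X]_G=\sum_{|\alpha|\leq n}\frac{m_\alpha}{2^{n-|\alpha|}}\,x_1^{n-|\alpha|}x_\alpha+\sum_{|\alpha|>n}m_\alpha\,t^{|\alpha|-n}x_\alpha\qquad(\alpha\in\Pi(d)).
\]
In view of \rref{p:partitions}, this proves (iv), as well as (iii) apart from uniqueness, and the inclusion $\invh\subset R$.

Finally, consider the monomials in $t,Z_1,Z_2,\ldots$ which are not divisible by $tZ_1$. They span $\Zz[t,Z_1,\ldots]/(tZ_1-2)$. Their images in $R$ are linearly independent, since multiplication by a large power of $x_1$ turns any finite number of them into nonzero multiples of distinct monomials in the $x_j$. This gives (ii), and uniqueness in (iii).
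\end{proof}

\subsection{The image of \texorpdfstring{$\nu$}{nu}}

This subsection is not used elsewhere. Trivial actions allow us to view $\Laz$ as a subring of $\invh$.

\begin{para}
\label{p:partial}
By \rref{prop:M}, the $\Laz$-module $\Pc=\bigoplus_d\M_{d,1}$ is free on the $\pi_i$. Let $\Pp(E)$ be the bundle of lines in a vector bundle $E\to S$. The Chern numbers of $\Oc(1)\to\Pp(E)$ are linear functions of those of $E\to S$ (see \cite[\S3.1, B.5.8]{Ful}), whence an $\Laz$-linear map
\[
\partial\colon\M\to\Pc\quad;\quad[E\to S]\mapsto[\Oc(1)\to\Pp(E)].
\]
It is surjective, since $\partial(v^{i+1})=\pi_i$. The fixed locus of $\Pp((E\otimes\sigma)\oplus1)$ is $S\sqcup\Pp(E)$, with normal bundles $E$ and $\Oc(1)$. Thus $e+\partial e\in\invh$ for all $e\in\M$.
\end{para}

\begin{para}
For $m\in\Nn$, let $Q_m\subset\Pp^{m+1}$ be the quadric $\sum_iz_i^2=0$, and set $\kappa_m=[\Oc(1)\to Q_m]$. Changing the sign of one coordinate is an involution of $Q_{m+1}$ whose image under $\nu$ is $\kappa_m$. So the $\Laz$-submodule $\Dc\subset\Pc$ generated by the $\kappa_m$ is contained in $\invh$. (This is the module $\operatorname{im}\delta$ of \cite[\S7.2]{Hau}.) Evaluating $\deg c_1(\Oc(1))^m$ shows that $\kappa_m-2\pi_m\in\sum_{i<m}\Laz\pi_i$.
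\end{para}

The exact sequence below is \cite[(7.2.9)]{Hau}. The first assertion is a variant of \cite[(7.3.4)]{Hau}, in which $R$ takes the place of a ring of power series.

\begin{theorem}
\label{th:image}
We have $\invh=\M\cap R$. The sequence
\[
0\to\Laz\xrightarrow{G\times-}\inv\xrightarrow{\nu}\M\xrightarrow{\partial}\Pc/\Dc\to0
\]
is exact.
\end{theorem}
\begin{proof}
We first show that $\Pc\cap R\subset\Dc$. Let $y=\sum_{i\leq m}y_i\pi_i\in R$, with $y_i\in\Laz$. As $v^{i+1}+\pi_i\in R$ by \rref{p:partial}, we have $\sum_{i\leq m}y_iv^{i+1}\in R$, and multiplying by $t^{m+1}$ gives $y_m\in tR$. Thus $x_1^ry_m\in2\Zz[x_1,\ldots]$ for large $r$. Applying $\epsilon$ and \rref{lemm:mod2}, we get $y_m\in2\Laz$. We subtract $(y_m/2)\kappa_m$ from $y$, and conclude by induction on $m$.

Let now $e\in\M$. Since $e+\partial e\in\invh\subset R$, we obtain the implications
\[
e\in R\ \Rightarrow\ \partial e\in\Dc\ \Rightarrow\ e\in\invh\ \Rightarrow\ e\in R.
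\]
They prove the first assertion and exactness at $\M$. Exactness at $\inv$ follows from (\ref{prop:parity}.iii) and (\ref{th:main}.i). The first map is injective, because the $\chi_\alpha$ separate the elements of $\Laz_n$ by \rref{th:classical}.
\end{proof}

\section{Applications}
\label{sect:applications}

In this section $X$ is an involution of pure dimension $n$, and $d=\dim X^G$. If $X^G$ is empty, then $[X]\in2\Laz$ by \rref{prop:parity} and there is nothing to prove, so we assume that $d\geq0$.

\subsection{The ambient variety}

The next theorem can be read off from \rref{th:main}. We give a direct proof, which uses only \rref{prop:parity}, \rref{lemm:mod2} and the bound on ranks in \rref{p:M}.

\begin{theorem}[{\cite[(8.1.2)]{Hau}}]
\label{th:ambient}
Let $y_i\in\Laz_i/2$, for $i\geq1$, be polynomial generators of $\Laz/2$. If $[X]=P(y_1,\ldots)$ with $P\in\Fd[Z_1,\ldots]$, then $\bdeg P\leq d$.
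\end{theorem}
\begin{proof}
Each $[\X_j]$ is a homogeneous polynomial of degree $j$ in the $y_i$, and such a polynomial has $\bdeg$ at most $\lfloor j/2\rfloor$. So we may assume that $y_i=[\X_i]$. Multiplying $X$ by a power of $\X_1$ changes neither $d$ nor $\bdeg P$, so we may also assume that $n\geq3d$.

Consider the virtual involutions of pure dimension $n$ whose fixed locus has dimension at most $d$. Their images under $\nu$ form a subgroup of $\bigoplus_{e\leq d}\M_{e,n-e}$, which is free of rank at most the number $N$ of pairs of partitions of total weight at most $d$. By \rref{prop:parity}, their classes in $\Laz/2$ form a quotient $W$ of that subgroup. Thus $\dim_{\Fd}W\leq N$.

Now $W$ contains the linearly independent elements $y_1^{n-|\alpha|}y_\alpha$, for $\alpha\in\Pi(d)$. There are exactly $N$ of them, as one sees by separating the even and odd parts of $\alpha$, and replacing each part $j$ by $\lfloor j/2\rfloor$. So they span $W$, which contains $[X]$.
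\end{proof}

\begin{para}
Let $s\geq1$, and let $\alpha$ be a partition with at most $q$ parts in $\{1,3,\ldots,2s-1\}$. The number of odd parts of $\alpha$ is $|\alpha|-2\|\alpha\|$, and each odd part outside that set contributes at least $s$ to $\|\alpha\|$. Therefore
\begin{equation}
\label{eq:ratio}
|\alpha|\leq\Big(2+\frac1s\Big)\|\alpha\|+q.
\end{equation}
\end{para}

\begin{corollary}
\label{cor:ideal}
Let $s\geq1$ and $q\in\Nn$. Let $J(s)\subset\Laz/2$ be the ideal generated by the homogeneous elements of degrees $1,3,\ldots,2s-1$. If $[X]\notin J(s)^{q+1}$, then $n\leq(2+1/s)d+q$.
\end{corollary}
\begin{proof}
Some monomial $Z_\alpha$ of the polynomial $P$ of \rref{th:ambient} satisfies the hypothesis of \eqref{eq:ratio}, with $|\alpha|=n$ and $\|\alpha\|\leq d$.
\end{proof}

\begin{corollary}[Five halves theorem]
\label{cor:five}
If $X$ has an odd Chern number, then $n\leq5d/2$.
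\end{corollary}
\begin{proof}
The ideal $J(2)$ is generated by $[\X_1]=[\Pp^1]$ and $[\X_3]=[H_{2,2}]$. The Chern number of $\Pp^1$ is $2$. For $H_{2,2}$ we have $c_1=2(\xi+\eta)$ and $\deg c_3=6$, so that its Chern numbers are even too. The classes having only even Chern numbers form an ideal, hence $[X]\notin J(2)$. We apply \rref{cor:ideal} with $s=2$ and $q=0$.
\end{proof}

\subsection{The fixed locus}

\begin{corollary}[{\cite[(8.2.5)]{Hau}}]
Let $q\in\Nn$. If $2^{q+1}$ does not divide all Chern numbers of $X^G$, then $n\leq5d/2+q$.
\end{corollary}
\begin{proof}
Forgetting the vector bundle defines a ring morphism $\M[v^{-1}]\to\Laz$, which maps $t$ to $1$. By (\ref{th:main}.iii), the class $[X^G]$ is thus an integral combination of classes $[(\X_\alpha)^G]$ with $|\alpha|\geq n$ and $\|\alpha\|\leq d$. The fixed loci of $\X_1$ and $\X_3$ consist respectively of two points and three projective lines, so their Chern numbers are even. Hence one of the partitions $\alpha$ has at most $q$ parts in $\{1,3\}$, and \eqref{eq:ratio} applies with $s=2$.
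\end{proof}

\end{document}
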